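\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\KL}{KL}

\title{The Gilbert--Varshamov Bound is tight for the Column Distances of Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
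Over a fixed finite field, the column distances of a convolutional code cannot follow the Singleton bound for long.
We determine how fast they can grow, for every finite field $\F$ and all $0<k<n$.
Let $\rho$ be the relative Gilbert--Varshamov distance for the rate $k/n$.
We prove that time-invariant $(n,k)$ convolutional codes with $d_j^c\geq\theta n(j+1)$ for all $j\leq J$ exist for arbitrarily large $J$ if and only if $\theta\leq\rho$.
This includes the binary field, as well as the fields over which block codes exceed the Gilbert--Varshamov bound.
The proof rests on an exact formula for the entropy of the syndrome.
From this formula we also deduce that codes of rate $(n-1)/n$ with optimal column distances achieve the capacity of the $q$-ary symmetric channel as their degree grows.
\end{abstract}

\section{Introduction}

A convolutional code protects a stream of data by letting each encoded block depend on earlier data blocks.
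When the receiver may wait only $j$ time units before deciding on a block, the number of errors it is guaranteed to correct is governed by the column distance $d_j^c$.
For a delay-free $(n,k)$ code one has $d_j^c\leq(n-k)(j+1)+1$, and Maximum Distance Profile (MDP) codes attain this bound for as long as their degree allows \cite{GRS}.
However, the field has to grow with the length of the profile; see \cite{chen} for lower bounds on its size.

Lieb and Schaller \cite{LS}, extending \cite{ALR}, therefore ask for the largest column distances over a given field $\F$.
They answer this question for degree $\delta$ and length $n=q^{\delta}(q^k-1)/(q-1)$, where the column distances increase for at most $\log_q n$ time units, and they leave the case of large rates open.
For fixed $n$, $k$, $q$ and long delays, the basic problem is to find the best possible growth rate of $d_j^c$.
Let
\[
 h_q(p)=p\log_q(q-1)-p\log_q p-(1-p)\log_q(1-p),
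\]
and define $\rho\in(0,1-1/q)$ by $h_q(\rho)=1-k/n$.
A classical random coding argument gives codes with $d_j^c>\rho n(j+1)$, see \cite[Chapter 3]{jo99}.
The upper bounds that we know of, such as the Plotkin-type bound of \cite{robinson} and the Hamming-type bounds of \cite{justesen}, are modelled on bounds for block codes and leave a gap of a constant factor.
Recent work on trellis codes \cite{ZC} and on tree codes \cite{DO,wang} gives constructions over alphabets of constant size, but does not determine the optimal growth rate for a given alphabet.

We close this gap.
For every $q$ and all $0<k<n$ we prove that
\begin{equation}\label{eq:main}
 \lim_{J\to\infty}\ \max_{\cC}\ \min_{0\leq j\leq J}\ \frac{d_j^c(\cC)}{n(j+1)}=\rho,
\end{equation}
where $\cC$ runs over the delay-free time-invariant $(n,k)$ convolutional codes over $\F$ of all degrees.
More precisely, even if the generator matrix is allowed to consist of arbitrary power series, one always has $\limsup_j d_j^c/(nj)\leq\rho$.
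For block codes, the tightness of the Gilbert--Varshamov bound is a long-standing open problem for $q=2$, and it fails for squares $q\geq49$ \cite{TVZ}.
Our result shows that this gain of algebraic geometry codes has no counterpart for long distance profiles.

The idea of the proof is that $d_j^c$ is controlled by a covering problem.
After a non-zero first block, the rest of a codeword can be any word in a certain coset of a truncated code.
We first show that, after passing to a suitable subcode, most cosets contain a word of relative weight at most about $\rho$.
This says nothing yet about the particular coset we are given.
We then show that a slightly randomized greedy algorithm, started in any coset, meets all local cosets equally often.
Hence the worst coset is asymptotically no worse than the average one.
The first step adapts a strategy of Hochman \cite{hochman} for self-similar measures on the real line.
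The second is similar in spirit to equidistribution theorems for random walks on tori \cite{BFLM}.
We use no results from these papers.

Section \ref{sec:preliminaries} collects background on entropy and on codes.
In Section \ref{sec:equivocation}, we compute how much information about the noise is missing from the syndrome, and in Section \ref{sec:covering}, we analyze the greedy algorithm.
Section \ref{sec:main} contains the proof of \eqref{eq:main} and its consequences for optimal column distances and for the field size.
In Section \ref{sec:decoding}, we apply our results to decoding and to the covering radius.
We end with open problems in Section \ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

All logarithms have base $q$.
We write $H$ for entropy, $I$ for mutual information and $\KL$ for relative entropy.
If $X$ is a random vector and $U$ is a subgroup, then $X+U$ denotes the coset of $X$, viewed as a random variable.

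\subsection{Entropy and linear block codes}

We need two standard entropy inequalities.
The first goes back to \cite{KV}.

\begin{lemma}\label{lemma:KV}
For independent random elements $Y,X_1,\ldots,X_M$ of a finite abelian group,
\[
 H(Y+X_1+\cdots+X_M)-H(Y)\leq\sum_{i=1}^M\bigl(H(Y+X_i)-H(Y)\bigr).
\]
\end{lemma}
\begin{proof}
Let $Y'=Y+X_1+\cdots+X_{i-1}$.
By data processing,
\[
 H(Y'+X_i)-H(Y')=I(X_i;Y'+X_i)\leq I(X_i;Y+X_i)=H(Y+X_i)-H(Y).
\]
Now sum over $i$.
\end{proof}

\begin{lemma}\label{lemma:pinsker}
For all $k\geq 1$ and $\varepsilon>0$ there is $K>0$ such that any two distributions $\mu,\mu'$ on a set with at most $q^k$ elements satisfy
$H(\mu)\geq H(\mu')-\varepsilon-K\cdot\KL(\mu\,\|\,\mu')$.
\end{lemma}
\begin{proof}
By Pinsker's inequality and uniform continuity of the entropy, there is $\tau>0$ such that $\KL(\mu\,\|\,\mu')\leq\tau$ implies $|H(\mu)-H(\mu')|\leq\varepsilon$.
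Take $K=k/\tau$.
\end{proof}

The next lemma allows us to move a random vector from the cosets of a block code into the code itself.

\begin{lemma}\label{lemma:zero_coset}
Let $Q\subset\F^N$ be a linear block code, let $\omega>0$, and let $e\in\F^N$ be a random vector with $\E\wt(e)\leq\omega$.
Then there is a random codeword $c\in Q$ with $\E\wt(c)\leq\omega$ and $H(c)\geq H(e\mid e+Q)$.
\end{lemma}
\begin{proof}
For $0<\zeta\leq1$ and a coset $s=y+Q$, put $Z(s)=\sum_{a\in s}\zeta^{\wt(a)}$.
With a non-trivial additive character $\chi$ of $\F$, Poisson summation gives
\[
 Z(s)=\frac{1}{|Q^\perp|}\sum_{f\in Q^\perp}\chi(f\cdot y)\,(1-\zeta)^{\wt(f)}(1+(q-1)\zeta)^{N-\wt(f)}\leq Z(Q).
\]
If a uniform codeword has mean weight at most $\omega$, we take it as $c$.
Otherwise let $c$ have the distribution $\zeta^{\wt(c)}/Z(Q)$, where by continuity $\zeta$ can be chosen such that $\E\wt(c)=\omega$.
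Then $H(c)=\log Z(Q)-\omega\log\zeta$.
Jensen's inequality on each coset gives $H(e\mid e+Q)+\E\wt(e)\log\zeta\leq\log Z(Q)$.
The claim follows since $\log\zeta\leq0$.
\end{proof}

\subsection{Convolutional codes}

To treat all degrees at once, we work over the ring $\cO=\F[[z]]$.
For $v=\sum_tv_tz^t\in\cO^n$, we write $v_{[s,t)}=(v_s,\ldots,v_{t-1})$ and $v_{[N]}=v_{[0,N)}$.
We identify $\F^{nN}$ with the vectors in $\F[z]^n$ of degree less than $N$.

\begin{definition}
An $(n,k)$ \textbf{code} is a module $\cC=\cO^kG$, where $G=\sum_iG_iz^i\in\cO^{k\times n}$ and $G_0$ has rank $k$.
We write $k=\rk\cC$ and $\cC_N=\{v_{[N]}:v\in\cC\}$.
For $k>0$, the \textbf{$j$-th column distance} is
\[
 d_j^c(\cC)=\min\{\wt(a):a\in\cC_{j+1},\ a_0\neq0\}.
\]
\end{definition}

The generator matrix of a delay-free $(n,k,\delta)$ convolutional code in the usual sense defines a code with the same column distances.
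Conversely, $d_j^c$ depends only on $G_0,\ldots,G_j$, so every finite part of a profile is attained by a polynomial generator matrix.
The set of all matrices $G$ as above is compact in the product topology.

The codes are exactly the submodules $\cC\subset\cO^n$ for which $zv\in\cC$ implies $v\in\cC$.
In particular, intersections of codes are codes, and nested codes of the same rank are equal.
We have $\dim\cC_N=kN$ and
\begin{equation}\label{eq:shift}
 \{a\in\cC_N:a_{[t]}=0\}=z^t\cC_{N-t}\qquad(0\leq t\leq N).
\end{equation}

\begin{definition}
A code is \textbf{rational} if it is $0$ or equals $\cO^mP$ for a polynomial matrix $P$ with $\rk P(0)=m$.
A \textbf{polynomial check} of $\cC$ is a vector $f\in\F[z]^n$ with $v\cdot f=0$ for all $v\in\cC$.
The \textbf{rational hull} $\overline{\cC}$ consists of all $v\in\cO^n$ that satisfy all polynomial checks of $\cC$.
We call $\cC$ \textbf{dense} if $\overline{\cC}=\cO^n$.
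\end{definition}

By linear algebra over $\F(z)$, the hull $\overline{\cC}$ is the smallest rational code containing $\cC$.
It describes which words can be seen in a late time window.

\begin{lemma}\label{lemma:windows}
Let $g\geq1$ and $U_T=\{c_{[T,T+g)}:c\in\cC\}$.
Then $(\overline{\cC})_g\subset U_T$ for all large $T$.
Moreover, $\cC$ is dense if and only if, for every $g$, one has $U_T=\F^{ng}$ for all large $T$.
\end{lemma}
\begin{proof}
Since $z\cC\subset\cC$, the spaces $U_T$ increase with $T$, and so they are eventually equal to their union $U$.
Let $(f_0,\ldots,f_{g-1})$ be orthogonal to $U$ and put $f=\sum_if_iz^{g-1-i}$.
For $c\in\cC$, the coefficient of $z^{T+g-1}$ in $c\cdot f$ vanishes for all $T\geq0$.
Applying this to $z^{g-1}c$ shows that $f$ is a polynomial check.
Hence $v\cdot f=0$ for $v\in\overline{\cC}$, and the coefficient of $z^{g-1}$ shows that $(f_0,\ldots,f_{g-1})$ is orthogonal to $v_{[g]}$.
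This proves the first claim and one direction of the second.
For the other direction, a non-zero polynomial check of degree less than $g$ gives a non-trivial linear relation on every $U_T$.
\end{proof}

We now describe how the first $T$ blocks of a word influence the syndrome during the next $g$ time units.

\begin{lemma}\label{lemma:state}
Let $\cC$ be an $(n,k)$ code, $g,T\geq1$ and $V=\F^{ng}/\cC_g$.
There is a linear map $L\colon\F^{nT}\to V$ such that the spaces $R_t=L(z^t\cC_{T-t})$, which satisfy $R_0\supset\cdots\supset R_T=0$, have the following properties.
\begin{enumerate}
\item[(a)] For $a\in\F^{nT}$ and $b\in\F^{ng}$, the coset $(a,b)+\cC_{T+g}$ and the pair
$\bigl(a+\cC_T,\ (b+\cC_g)+L(a)\bigr)$ determine each other.
\item[(b)] The coset $a+\cC_T$ and the prefix $a_{[t]}$ determine $L(a)+R_t$.
If they are fixed and $t<T$, then $a_t$ ranges over a coset of $\cC_1$, and $L(a)+R_{t+1}$ is an affine function of $a_t$ which maps this coset onto a coset of $R_t/R_{t+1}$.
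\item[(c)] For fixed $g$ and all large $T$, one has $R_0\supset(\overline{\cC})_g/\cC_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in\cC$, set $L(c_{[T]})=-c_{[T,T+g)}+\cC_g$.
This is well defined by \eqref{eq:shift}, and we extend it linearly to $\F^{nT}$ in any way.
The pair in (a) is a linear function of $(a,b)$ with kernel $\cC_{T+g}$.
In (b), the word $a$ is known modulo $z^t\cC_{T-t}$, and $L$ induces a surjection from $z^t\cC_{T-t}/z^{t+1}\cC_{T-t-1}\cong\cC_1$ onto $R_t/R_{t+1}$.
Part (c) follows from Lemma \ref{lemma:windows}.
\end{proof}

We write $r_t=\dim R_t/R_{t+1}$.
It will be important that at most $ng$ of the numbers $r_t$ are non-zero, however large $T$ is.

The following lower bound is classical; see \cite[Chapter 3]{jo99} for the binary case.
We include a short proof.

\begin{theorem}\label{thm:GV}
For $0<k<n$, there is an $(n,k)$ code with $d_j^c>\rho n(j+1)$ for all $j\geq0$.
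\end{theorem}
\begin{proof}
For $N\geq1$, call $a\in\F^{nN}$ light if $\wt(a)\leq\rho nN$.
Let $A_N$ be the set of light words $a\in\F^{nN}$ such that no $a_{[t]}$ with $1\leq t<N$ is light.
Under $q$-ary symmetric noise with error probability $\rho$, each word in $A_N$ has probability at least $q^{-nNh_q(\rho)}=q^{-(n-k)N}$.
As $\bigcup_NA_N$ is prefix-free, $\sum_N|A_N|q^{-(n-k)N}\leq1$.

Choose all $G_i$ independently and uniformly.
For $u\in\F^{kN}$ with $u_0\neq0$, the word $(uG)_{[N]}$ is uniform.
So the expected number of pairs $(N,u)$ with $u_0\neq0$ and $(uG)_{[N]}\in A_N$ is
\[
 \sum_N(1-q^{-k})q^{kN}|A_N|q^{-nN}<1.
\]
Hence, for some $G$, no input with $u_0\neq0$ produces a light word.
In particular, $G_0$ has rank $k$.
\end{proof}

\section{The equivocation of a convolutional code}
\label{sec:equivocation}

In this section, $x=(x_t)_{t\in\mathbb Z}$ is a stationary process with values in $\F^n$, which we think of as noise.
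Knowing the coset $x_{[N]}+\cC_N$ is the same as knowing the syndrome up to time $N-1$.

\begin{definition}
The \textbf{entropy rate} of $x$ and the \textbf{equivocation} of a code $\cC$ are
\[
 \bar H(x)=\lim_{N\to\infty}\frac1NH(x_{[N]}),\qquad
 \beta(\cC)=\lim_{N\to\infty}\frac1NH(x_{[N]}\mid x_{[N]}+\cC_N).
\]
We call $x$ \textbf{regular} if $\lambda x$ has the same distribution as $x$ for all $\lambda\in\F^*$, and there is $d\geq0$ such that $(x_t)_{t<0}$ is independent of $(x_t)_{t\geq d}$.
\end{definition}

Let $\cF_t$ be the $\sigma$-algebra generated by all $x_s$ with $s<t$ and all cosets $x_{[t,t+N)}+\cC_N$ with $N\geq1$.
We identify $\sigma$-algebras that agree up to null sets.
By \eqref{eq:shift}, we have $\cF_t\subset\cF_{t+1}$.

\begin{lemma}\label{lemma:beta}
The limit $\beta(\cC)$ exists and equals $H(x_0\mid\cF_0)$.
\end{lemma}
\begin{proof}
The chain rule, \eqref{eq:shift} and stationarity give
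\[
 H(x_{[N]}\mid x_{[N]}+\cC_N)=\sum_{t=0}^{N-1}H\bigl(x_0\mid x_{[-t,0)},\ x_{[N-t]}+\cC_{N-t}\bigr).
\]
By martingale convergence, the summand tends to $H(x_0\mid\cF_0)$ as $\min(t,N-t)\to\infty$.
\end{proof}

Note that $\beta(0)=0$, that $\beta(\cO^n)=\bar H(x)$, and that
\begin{equation}\label{eq:syndrome}
 H(x_{[N]}+\cC_N)=\bigl(\bar H(x)-\beta(\cC)\bigr)N+o(N).
\end{equation}
For codes $\cC\subset\cW$, counting dimensions gives
\begin{equation}\label{eq:monotone}
 0\leq\beta(\cW)-\beta(\cC)\leq\rk\cW-\rk\cC.
\end{equation}

The next lemma isolates the subcode in whose directions the syndrome leaves the noise undetermined.

\begin{lemma}\label{lemma:core}
Let $x$ be regular and let $\cC$ be a code.
There are a code $\cC'\subset\cC$ and an integer $\nu\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] The codes $\cC'$ and $\cC$ define the same $\sigma$-algebras $\cF_t$. In particular, $\beta(\cC')=\beta(\cC)$.
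\item[(b)] For every $\varepsilon>0$ there is $M$ such that the sum $y$ of $M$ independent copies of $x$ satisfies
\[
 H(y_t\mid y_{[t]},\cG_0)\geq\rk\cC'-\varepsilon\qquad\text{for all }t\geq\nu,
\]
where $\cG_s$ is generated by the $\sigma$-algebras $\cF_s$ of the $M$ copies.
\end{enumerate}
\end{lemma}
\begin{proof}
The additive subgroups $U\subset\F^{nN}$ for which $x_{[N]}+U$ is $\cF_0$-measurable are closed under intersection.
Let $\Gamma_N$ be the smallest one.
Then $\Gamma_N\subset\cC_N$.
The truncation of $\Gamma_{N+1}$ has the defining property for $N$, and the preimage of $\Gamma_N$ under truncation has it for $N+1$.
Hence truncation maps $\Gamma_{N+1}$ onto $\Gamma_N$.

For $\lambda\in\F^*$, the process $\lambda x$ has the same distribution as $x$ and generates the same $\cF_0$.
Thus $\lambda x_{[N]}+\Gamma_N$ is $\cF_0$-measurable, which gives $\lambda\Gamma_N\subset\Gamma_N$.
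Moreover, $x_0$ and $x_{[N+1]}+\Gamma_{N+1}$ are $\cF_1$-measurable, and together they determine $x_{[1,N+1)}$ modulo the group $\{a:za\in\Gamma_{N+1}\}$.
By stationarity, this group contains $\Gamma_N$.
It follows that
\[
 \Gamma=\{v\in\cO^n:v_{[N]}\in\Gamma_N\text{ for all }N\}
\]
is a closed $\F$-subspace of $\cC$ with $z\Gamma\subset\Gamma$, and hence an $\cO$-submodule.
Its truncations are the $\Gamma_N$.
Let $\cC'=\{v\in\cO^n:z^iv\in\Gamma\text{ for some }i\}$.
This is a code, and $z^\nu\cC'\subset\Gamma\subset\cC'\subset\cC$ for some $\nu\geq1$.
Since $\Gamma_N\subset\cC'_N\subset\cC_N$, part (a) follows.

For (b), fix $N$ and a character $\chi$ of $\F^{nN}$ that is non-trivial on $\Gamma_N$.
By minimality of $\Gamma_N$, the variable $\chi(x_{[N]})$ is not $\cF_0$-measurable, so
$\theta_\chi:=\E\,|\E[\chi(x_{[N]})\mid\cF_0]|<1$.
By independence,
\[
 \E\,\bigl|\E[\chi(y_{[N]})\mid\cG_0]\bigr|=\theta_\chi^M.
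\]
Given $\cG_0$, the word $y_{[N]}$ lies in a known coset of $\Gamma_N$.
By Fourier inversion, the expected distance of its conditional distribution from the uniform distribution on this coset tends to $0$ as $M\to\infty$.
Therefore $H(y_{[N]}\mid\cG_0)\to\dim\Gamma_N$, and
\[
 H(y_\nu\mid y_{[\nu]},\cG_0)\longrightarrow\dim\Gamma_{\nu+1}-\dim\Gamma_\nu=\rk\cC'.
\]
The last equality holds because the kernel of $\Gamma_{\nu+1}\to\Gamma_\nu$ is $z^\nu\cC'_1$.
Finally, for $t\geq\nu$, additional conditioning and stationarity give
\[
 H(y_t\mid y_{[t]},\cG_0)\geq H(y_t\mid y_{[t-\nu,t)},\cG_{t-\nu})=H(y_\nu\mid y_{[\nu]},\cG_0).\qedhere
\]
\end{proof}

We can now show that the equivocation of any code is explained by a rational code.

\begin{theorem}\label{thm:equivocation}
Let $x$ be regular and let $\cC\subset\cO^n$ be a code. Then
\[
 \beta(\cC)=\max_{\cW}\bigl(\beta(\cW)-\rk\cW+\rk(\cC\cap\cW)\bigr),
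\]
where $\cW$ runs over the rational codes in $\cO^n$.
The maximum is attained by a code $\cW$ which is the rational hull of $\cC\cap\cW$.
\end{theorem}
\begin{proof}
By \eqref{eq:monotone}, each term on the right is at most $\beta(\cC\cap\cW)\leq\beta(\cC)$.
Take $\cC'$ and $\nu$ from Lemma \ref{lemma:core} and set $\cW=\overline{\cC'}$, $m=\rk\cW$ and $k'=\rk\cC'$.
As $\cC'\subset\cC\cap\cW\subset\cW$, the hull of $\cC\cap\cW$ is $\cW$, and it suffices to prove
\begin{equation}\label{eq:saturation}
 \beta(\cW)-\beta(\cC')\geq m-k'.
\end{equation}
Fix $\varepsilon>0$ and take $M$, $y$ and $\cG_0$ as in Lemma \ref{lemma:core}(b).
By \eqref{eq:syndrome}, we can write $S(N):=H(x_{[N]}+\cC'_N)=\kappa N+o(N)$.
For each $g$, there are arbitrarily large $T$ with $S(T+g)-S(T)\leq\kappa g+1$.
We choose one for which Lemma \ref{lemma:state}(c) holds for $\cC'$, and use the corresponding $L$, $R_t$ and $r_t$.
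From now on, $o(g)$ refers to $g\to\infty$ with $\varepsilon$ and $M$ fixed.

Let $\tilde x$ be a further independent copy of $x$, and put
\[
 Y=\tilde x_{[g]}+\cC'_g,\qquad X=L(y_{[T]}).
\]
We estimate $H(Y+X\mid\cG_0)$ from both sides.

For $g\geq d$, the words $(x_{[T]},\tilde x_{[g]})$ and $x_{[T+g]}$ have the same distribution once the blocks at the times $T,\ldots,T+d-1$ are replaced by zero.
Such a replacement changes the entropy of a linear image by at most $nd$.
Hence Lemma \ref{lemma:state}(a) gives
\begin{align*}
 H(Y+L(x_{[T]})\mid\cF_0)&\leq H(Y+L(x_{[T]})\mid x_{[T]}+\cC'_T)\\
 &\leq S(T+g)-S(T)+2nd\leq H(Y)+o(g).
\end{align*}
Given $\cG_0$, the variable $Y$ and the $M$ summands of $y$ are still independent.
So Lemma \ref{lemma:KV} yields
\begin{equation}\label{eq:upper}
 H(Y+X\mid\cG_0)\leq H(Y)+o(g).
\end{equation}

For the other side, note that $y_{[T]}+\cC'_T$, and hence $X+R_0$, is $\cG_0$-measurable.
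By the chain rule and Lemma \ref{lemma:state}(b),
\[
 H(X\mid\cG_0)=\sum_{t<T}H(X+R_{t+1}\mid X+R_t,\cG_0)\geq\sum_{t<T}H(X+R_{t+1}\mid y_{[t]},\cG_0).
\]
The affine map in Lemma \ref{lemma:state}(b) has fibers of size $q^{k'-r_t}$.
So the $t$-th term of the last sum is at least $H(y_t\mid y_{[t]},\cG_0)-(k'-r_t)$, which is at least $r_t-\varepsilon$ for $t\geq\nu$.
Keeping only the terms with $t\geq\nu$ and $r_t>0$, we get
\[
 H(X\mid\cG_0)\geq\dim R_0-\varepsilon ng-\nu n.
\]
Since $Y$ is independent of $X$ and $\cG_0$ jointly, it follows that
\begin{align*}
 H(Y+X\mid\cG_0)&=H(Y+R_0)+H(Y+X\mid Y+R_0,\cG_0)\\
 &\geq H(Y+R_0)+\dim R_0-\varepsilon ng-\nu n.
\end{align*}
The quantity $H(Y+R)+\dim R$ is non-decreasing in the subspace $R$, and $R_0\supset\cW_g/\cC'_g$.
Together with \eqref{eq:upper}, this shows
\[
 H(x_{[g]}+\cC'_g)\geq H(x_{[g]}+\cW_g)+(m-k')g-\varepsilon ng-o(g).
\]
Dividing by $g$, using \eqref{eq:syndrome}, and letting first $g\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:saturation}.
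\end{proof}

\begin{remark}
For independent $x_t$, the distribution of $\sum_{t\geq0}x_tz^t+\cC$ is a self-similar measure on $\cO^n/\cC$ with contraction $z$.
As in \cite{hochman}, we observed that a certain convolution hardly increases the entropy, and we iterated it with Lemma \ref{lemma:KV}.
The role of the inverse theorem of \cite{hochman} is played here by Lemma \ref{lemma:core} and the filtration $(R_t)$.
For recent progress on the corresponding dimension problem on the real line, see \cite{KK}.
\end{remark}

\section{Finding words of small weight in every coset}
\label{sec:covering}

Theorem \ref{thm:equivocation} concerns typical cosets.
In this section, we pass from typical cosets to all cosets.

\subsection{Equidistribution of local cosets}

Let $\cC$ be an $(n,k)$ code and $y\in\cO^n$.
We can build a word $e\in y+\cC$ block by block: once $e_{[t]}$ is fixed, the possible values of $e_t$ form a coset of $\cC_1$, by \eqref{eq:shift}.

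\begin{definition}
A \textbf{rule} for $\cC$ is a function $w\colon\F^n\to(0,1]$ whose values sum to $1$ on each coset of $\cC_1$.
The \textbf{$w$-walk} in $y+\cC$ is the random word $e\in y+\cC$ obtained by choosing each $e_t$ among its possible values with the probabilities given by $w$.
\end{definition}

The walk reacts to the cosets that it meets, so they depend on its earlier random choices in a non-linear way.
Nevertheless, they equidistribute.

\begin{theorem}\label{thm:equidistribution}
Let $\cC$ be a dense $(n,k)$ code, let $w$ be a rule, and let $e$ be the $w$-walk in $y+\cC$.
For every coset $\sigma$ of $\cC_1$,
\[
 \lim_{N\to\infty}\frac1N\sum_{t<N}\Pr[e_t\in\sigma]=q^{k-n},
\]
uniformly in $y\in\cO^n$.
\end{theorem}
\begin{proof}
Take any sequences $N_i\to\infty$ and $y^{(i)}\in\cO^n$.
Shift the walk in $y^{(i)}+\cC$ to the left by a uniformly random time in $\{0,\ldots,N_i-1\}$.
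Along a subsequence, the resulting distributions converge weakly to that of a stationary process $x$, which we extend to negative times.
Put $S(N)=H(x_{[N]}+\cC_N)$ and $r=n-k$.
It suffices to show that every such limit has $S(1)=r$, that is, $x_0+\cC_1$ is uniform.

Given $e_{[t]}$, the window $e_{[t,t+N)}$ lies in a known coset of $\cC_N$ and takes each value $a$ in it with probability $\prod_iw(a_i)$.
Averaging and passing to the limit gives
\begin{equation}\label{eq:product}
 \Pr[x_{[N]}=a]=\Pr[x_{[N]}\in a+\cC_N]\prod_{i<N}w(a_i).
\end{equation}
Hence $S(N)=H(x_{[N]})+N\,\E\log w(x_0)$.
In particular, $S$ is subadditive, and $\kappa:=\lim S(N)/N\leq S(1)\leq r$.
We will prove $\kappa\geq r$.

Fix $\varepsilon>0$ and take $K$ from Lemma \ref{lemma:pinsker}.
For each $g$, choose $T$ such that $R_0=V$ in Lemma \ref{lemma:state}, which is possible as $\cC$ is dense.
Then $\sum_tr_t=rg$.
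Set
\[
 s=x_{[T]}+\cC_T,\qquad Y=x_{[T,T+g)}+\cC_g,\qquad Z=Y+L(x_{[T]}).
\]
By Lemma \ref{lemma:state}(a) and subadditivity,
\begin{equation}\label{eq:Z_upper}
 H(Z\mid s)=S(T+g)-S(T)\leq S(g).
\end{equation}
Moreover, $H(x_{[T,T+g)}\mid x_{[T]})\geq g\bar H(x)$ by stationarity.
So, whatever the value of $T$,
\begin{equation}\label{eq:information}
 I(x_{[T]};Y)\leq H(x_{[g]})-g\bar H(x)=o(g).
\end{equation}

Write $Y_t=Y+R_t$, $Z_t=Z+R_t$ and $A_t=(s,x_{[t]},Y_t)$.
Note that $Y_0$ and $Z_0$ are constant and that $A_{t+1}$ determines $A_t$.
By Lemma \ref{lemma:state}(b), $A_t$ determines $Z_t$, so
\begin{equation}\label{eq:Z_lower}
 H(Z\mid s)=\sum_{t<T}H(Z_{t+1}\mid Z_t,s)\geq\sum_{t<T}H(Z_{t+1}\mid A_t).
\end{equation}
Let $\mu_t$ be the conditional distribution of $(x_t,Y_{t+1})$ given $A_t$.
Let $\mu'_t$ be the product of the conditional distribution of $x_t$ given $(s,x_{[t]})$ and that of $Y_{t+1}$ given $Y_t$.
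Thus $\mu'_t$ is what $\mu_t$ would be if $x_{[T]}$ and $Y$ were independent.
The chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
 \sum_{t<T}\E\KL(\mu_t\,\|\,\mu'_t)=I(x_{[T]};Y).
\end{equation}

Fix a value of $A_t$, and let $\upsilon$ be the corresponding value of $Y_t$.
By Lemma \ref{lemma:state}(b), we have $Z_{t+1}=Y_{t+1}+\phi(x_t)$ for an affine map $\phi$ from a coset of $\cC_1$ onto a coset of $R_t/R_{t+1}$.
Under both $\mu_t$ and $\mu'_t$, this sum takes values in the same coset of $R_t/R_{t+1}$, which has $q^{r_t}\leq q^k$ elements.
By \eqref{eq:product}, the first factor of $\mu'_t$ is $w$ restricted to a coset of $\cC_1$.
It is therefore a mixture in which the uniform distribution on this coset has weight $\eta:=q^k\min w\in(0,1]$.
Adding an independent summand does not decrease entropy, and entropy is concave.
Hence, under $\mu'_t$, the sum $Y_{t+1}+\phi(x_t)$ has entropy at least
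\[
 \eta r_t+(1-\eta)H(Y_{t+1}\mid Y_t=\upsilon).
\]
We apply Lemma \ref{lemma:pinsker} to the two distributions of this sum, use data processing, and average over $A_t$ to get
\[
 H(Z_{t+1}\mid A_t)\geq\eta r_t+(1-\eta)H(Y_{t+1}\mid Y_t)-\varepsilon-K\,\E\KL(\mu_t\,\|\,\mu'_t).
\]
Now we sum over the at most $rg$ indices with $r_t>0$.
For all other indices $Y_{t+1}=Y_t$, so the terms $H(Y_{t+1}\mid Y_t)$ add up to $H(Y)=S(g)$.
With \eqref{eq:Z_upper}--\eqref{eq:chain} we obtain
\[
 S(g)\geq\eta rg+(1-\eta)S(g)-\varepsilon rg-o(g).
\]
Thus $\eta\kappa\geq\eta r-\varepsilon r$.
Since $\eta$ does not depend on $\varepsilon$, we conclude that $\kappa\geq r$.
\end{proof}

\subsection{A randomized greedy algorithm}

We will need to measure weights after a polynomial encoding.
For a non-zero matrix $P\in\F[z]^{m\times n}$ and $a\in\F[z]^m$, set
\[
 \|a\|=\wt(aP).
\]
This function is subadditive and invariant under multiplication by $z$ and by non-zero scalars.
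Changing one coefficient of one entry of $a$ changes it by at most $\Lambda=n(\deg P+1)$, where $\deg P$ is the largest degree of an entry of $P$.

\begin{theorem}\label{thm:covering}
Let $\cC\subset\cO^m$ be a dense code of rank $k$ and let $\gamma>0$.
Suppose that a stationary process $x$ with values in $\F^m$ satisfies
\[
 \bar H(x)-\beta(\cC)=m-k\qquad\text{and}\qquad\limsup_{N\to\infty}\frac1N\E\|x_{[N]}\|<\gamma.
\]
Then, for all large $N$, every coset of $\cC_N$ contains a word $a$ with $\|a\|<\gamma N$.
\end{theorem}
\begin{proof}
We first treat the average coset.
For $b\geq1$ and $y\in\F^{mb}$, let $F(y)=\min\{\|a\|:a\in y+\cC_b\}$, and let $\bar F_b$ be the mean of $F$ for uniform $y$.
Changing one of the $mb$ coordinates of $y$ changes $F$ by at most $\Lambda$.
Fix $\varepsilon>0$.
By the bounded differences inequality \cite{mcdiarmid}, the set $B=\{y:F(y)\leq\bar F_b-\varepsilon b\}$ has density at most $\exp(-2\varepsilon^2b/(m\Lambda^2))=q^{-cb}$, where $c>0$ does not depend on $b$.
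So $B$ is a union of at most $q^{(m-k-c)b}$ cosets of $\cC_b$.
With $\alpha_b=\Pr[x_{[b]}\in B]$, we get
\[
 H(x_{[b]}+\cC_b)\leq1+(m-k)b-\alpha_bcb.
\]
By \eqref{eq:syndrome}, the left side is $(m-k)b+o(b)$, and hence $\alpha_b\to0$.
On the other hand,
\[
 \E\|x_{[b]}\|\geq\E F(x_{[b]})\geq(1-\alpha_b)(\bar F_b-\varepsilon b).
\]
Taking $\varepsilon$ small, we can therefore fix $b$ with $\bar F_b<\gamma b$.

Now we merge $b$ consecutive time units into one.
This turns $\cC$ into an $(mb,kb)$ code over $\F[[z^b]]$, whose first truncation is $\cC_b$.
It is dense by the criterion in Lemma \ref{lemma:windows}.
In each coset of $\cC_b$, fix a word minimizing $\|\cdot\|$.
Let $w$ be the rule that picks this word with probability $1-\eta$ and a uniform word of the coset with probability $\eta$.
For small $\eta>0$, the word $a$ that $w$ picks from a uniform coset satisfies $\E\|a\|=\gamma'b$ with $\gamma'<\gamma$.
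By Theorem \ref{thm:equidistribution} and subadditivity, the first $N'$ merged blocks of the $w$-walk in $y+\cC$ satisfy
\[
 \E\|e_{[bN']}\|\leq\gamma'bN'+o(N'),
\]
uniformly in $y\in\cO^m$.
Take $N'=\lceil N/b\rceil$.
Truncating $e_{[bN']}$ to $e_{[N]}$ changes $\|\cdot\|$ by at most $\Lambda mb$, and the claim follows.
\end{proof}

\section{The optimal growth rate of the column distances}
\label{sec:main}

We would like to apply Theorem \ref{thm:covering} to $q$-ary symmetric noise with error probability slightly above $\rho$.
This can fail, for example for a direct sum of codes of different rates or for a concatenated code.
In that case, Theorem \ref{thm:equivocation} provides a rational code of smaller rank, into which we move the noise with Lemma \ref{lemma:zero_coset}.
The following lemma makes the new noise regular again.

\begin{lemma}\label{lemma:regular}
Let $P\in\F[z]^{m\times n}$ be non-zero and let $\xi\in\F^{m\ell}$ be a random word with $H(\xi)>r\ell$ and $\E\|\xi\|<\gamma\ell$.
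Then there is a regular process $x$ with values in $\F^m$ such that $\bar H(x)>r$ and $\limsup_N\E\|x_{[N]}\|/N<\gamma$.
\end{lemma}
\begin{proof}
After multiplying $\xi$ by an independent uniform element of $\F^*$, we may assume that its distribution is invariant under $\F^*$.
Mark each time independently with probability $\theta\in(0,1)$, and fix $K\geq1$.
Call $t$ a start if, for some $0\leq i<K$, the time $t-i\ell$ is marked and no time strictly between $t-i\ell$ and $t+\ell$ is marked.
Two starts at distance less than $\ell$ would belong to the same mark and hence be congruent modulo $\ell$.
So distinct starts are at least $\ell$ apart.
A given time is a start with probability
\[
 \pi=\sum_{i<K}\theta(1-\theta)^{(i+1)\ell-1}\leq\frac1\ell,
\]
which tends to $1/\ell$ if first $K\to\infty$ and then $\theta\to0$.
Choose $K$ and $\theta$ with $\pi H(\xi)>r$.
For each start $t$, let $x_{[t,t+\ell)}$ be an independent copy of $\xi$, and let all other blocks of $x$ be zero.
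Each $x_t$ depends only on random choices attached to times within a bounded distance of $t$, so $x$ is regular.
Conditioning on the marks gives $\bar H(x)\geq\pi H(\xi)$, and subadditivity gives $\E\|x_{[N]}\|\leq\pi N\,\E\|\xi\|+O(1)$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $0<k<n$. Every $(n,k)$ code $\cC$ over $\F$ satisfies
\[
 \limsup_{j\to\infty}\frac{d_j^c(\cC)}{n(j+1)}\leq\rho.
\]
\end{theorem}
\begin{proof}
Fix $\gamma>\rho n$.
For $m\geq1$ and $P\in\F[z]^{m\times n}$ with $\rk P(0)=m$, consider the code
\[
 \cC^P=\{v\in\cO^m:vP\in\cC\}.
\]
We call $P$ admissible if there are $\ell\geq1$ and a random word $\xi\in\F^{m\ell}$ with
\[
 H(\xi)>(m-\rk\cC^P)\,\ell\qquad\text{and}\qquad\E\wt(\xi P)<\gamma\ell.
\]
The identity matrix is admissible: take $\ell=1$ and let $\xi$ be $q$-ary symmetric noise with error probability $p$, where $\rho<p<\min(\gamma/n,1-1/q)$.

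Choose an admissible $P$ with the smallest number $m$ of rows, and put $r=m-\rk\cC^P$.
Lemma \ref{lemma:regular} gives a regular process $x$ in $\F^m$ and a number $0<\gamma'<\gamma$ such that $\bar H(x)>r$ and $\E\|x_{[N]}\|\leq\gamma'N$ for all large $N$.
By \eqref{eq:monotone}, we have $\beta(\cC^P)\geq\bar H(x)-r>0$.
By Theorem \ref{thm:equivocation}, there is a rational code $\cW\subset\cO^m$ which is the hull of $\cC^P\cap\cW$ and satisfies
\begin{equation}\label{eq:descent}
 \beta(\cW)=m'-k'+\beta(\cC^P),\qquad\text{where }m'=\rk\cW,\quad k'=\rk(\cC^P\cap\cW).
\end{equation}
In particular, $\cW\neq0$.
Write $\cW=\cO^{m'}P'$ with $P'$ polynomial and $\rk P'(0)=m'$.

We claim that $P'P$ is admissible.
Its constant term has rank $m'$.
Multiplication by $P'$ maps $\cC^{P'P}$ isomorphically onto $\cC^P\cap\cW$, so $\rk\cC^{P'P}=k'$.
The linear map $a\mapsto(aP)_{[N]}$ is injective on $\F^{mN}$.
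Let $e$ and $Q$ be the images of $x_{[N]}$ and $\cW_N$ under it.
For large $N$, we have $\E\wt(e)\leq\gamma'N$ and
\[
 H(e\mid e+Q)=H(x_{[N]}\mid x_{[N]}+\cW_N)=\beta(\cW)N+o(N)>(m'-k')N.
\]
Lemma \ref{lemma:zero_coset} provides a random word $c\in Q$ with $\E\wt(c)\leq\gamma'N$ and $H(c)>(m'-k')N$.
Write $c=(\xi'P'P)_{[N]}$ with $\xi'\in\F^{m'N}$.
Then $H(\xi')=H(c)$ and, for large $N$,
\[
 \E\wt(\xi'P'P)\leq\gamma'N+n\deg(P'P)<\gamma N.
\]
This proves the claim.

By minimality of $m$, we get $m'=m$, that is, $\cW=\cO^m$.
Hence $\cC^P$ is dense, and \eqref{eq:descent} becomes $\bar H(x)-\beta(\cC^P)=r$.
So Theorem \ref{thm:covering} applies to $\cC^P$.
As a dense code is non-zero, there is $v\in\cC^P$ with $v_0\neq0$.
For all large $j$, the coset $v_{[1,j+1)}+(\cC^P)_j$ contains a word $a$ with $\|a\|<\gamma j$.
Then $v_0+za\in(\cC^P)_{j+1}$.
Therefore $((v_0+za)P)_{[j+1]}$ lies in $\cC_{j+1}$, and its first block $v_0P(0)$ is non-zero.
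We conclude that
\[
 d_j^c(\cC)\leq\|v_0\|+\gamma j
\]
for all large $j$.
Since $\gamma>\rho n$ was arbitrary, the theorem follows.
\end{proof}

Compactness turns this into a statement about ordinary convolutional codes that is uniform in the degree.

\begin{corollary}\label{cor:finite}
Fix $q$, $0<k<n$, $\varepsilon>0$ and $j_0\geq0$.
There is $J$ such that every delay-free $(n,k,\delta)$ convolutional code over $\F$, of any degree $\delta$, satisfies
\[
 d_j^c<(\rho+\varepsilon)n(j+1)\qquad\text{for some }j\in\{j_0,\ldots,J\}.
\]
Consequently, \eqref{eq:main} holds.
\end{corollary}
\begin{proof}
The power series generator matrices with $d_j^c\geq(\rho+\varepsilon)n(j+1)$ for all $j_0\leq j\leq J$ form a decreasing sequence of compact sets.
By Theorem \ref{thm:main} their intersection is empty, so one of them is empty.
The lower bound in \eqref{eq:main} follows by truncating the generator matrix from Theorem \ref{thm:GV}.
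\end{proof}

\begin{example}
For binary codes of rates $1/3$, $1/2$ and $2/3$, the limit in \eqref{eq:main} is approximately $0.174$, $0.110$ and $0.061$, respectively.
For $q=256$ and rate $1/2$, it is approximately $0.38$.
In comparison, long block codes of the same rate over this field reach relative distance $1/2-1/15\approx0.43$ by \cite{TVZ}.
\end{example}

We also obtain the exact field size that is needed to stay close to the profile of an MDP code.

\begin{corollary}\label{cor:field}
Let $0<k<n$ and $0<\varepsilon<1-k/n$.
Delay-free $(n,k)$ convolutional codes over $\F$ with
\[
 d_j^c\geq(n-k-\varepsilon n)(j+1)\qquad\text{for all }j\leq J
\]
exist for every $J$ if and only if $\rho\geq1-k/n-\varepsilon$.
As $\varepsilon\to0$, the smallest such $q$ satisfies $\log_2q=(1+o(1))\,h_2(k/n)/\varepsilon$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:GV} and Corollary \ref{cor:finite}.
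Since $\rho<1-k/n$ for each fixed $q$, the smallest possible $q$ tends to infinity as $\varepsilon\to0$.
For $q\geq n/k$ and $\theta=1-k/n-\varepsilon$, the condition $\rho\geq\theta$ is equivalent to
$h_2(\theta)+\theta\log_2(1-1/q)\leq\varepsilon\log_2q$.
The left side tends to $h_2(k/n)$, and $q$ can be taken to be a power of $2$.
\end{proof}

Finally, we relate Theorem \ref{thm:main} to the notion of optimality used in \cite{LS}.
There, a delay-free $(n,k,\delta)$ code has \textbf{optimal column distances} if $(d_0^c,d_1^c,\ldots)$ is lexicographically largest among all such codes over $\F$.
Let $\cK_{-1}$ be the set of all generator matrices of $(n,k)$ codes.
Recursively, let $d_j^*$ be the maximum of $d_j^c$ on $\cK_{j-1}$, and let $\cK_j\subset\cK_{j-1}$ be the set on which it is attained.
The sets $\cK_j$ are non-empty and compact.

\begin{corollary}\label{cor:ODP}
Let $0<k<n$.
If $\delta\geq k(j+1)$, then every $(n,k,\delta)$ code with optimal column distances has $d_i^c=d_i^*$ for all $i\leq j$.
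Moreover, $d_j^*\to\infty$ and $d_j^*\leq\rho nj+o(j)$.
\end{corollary}
\begin{proof}
Truncate a matrix in $\cK_j$ after the coefficient of $z^j$.
Write $\delta=\delta_1+\cdots+\delta_k$ with all $\delta_i>j$, and add $z^{\delta_i}$ times the $i$-th unit vector to the $i$-th row.
The result is row reduced, has degree $\delta$ and lies in $\cK_j$.
This proves the first claim.
By compactness there is $G\in\bigcap_j\cK_j$, and Theorem \ref{thm:main} gives the upper bound on $d_j^*$.

Suppose that the non-decreasing sequence $d_j^*$ is constant for $j\geq j_0$.
Replace the $G_t$ with $t>j_0$ by independent uniform matrices.
For a fixed polynomial vector $v$ with $v_0\neq0$ to be a codeword $uG$, each $u_0G_t$ with $t>j_0$ has to lie in a coset of the row space of $G_0$ that is determined by $v$ and $G_0,\ldots,G_{t-1}$.
This has probability zero.
Hence, almost surely, there is no such codeword, and then $d_j^c\to\infty$ by compactness.
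The new matrix lies in $\cK_{j_0}$ and has a lexicographically larger profile than $G$, a contradiction.
\end{proof}

\section{Decoding up to capacity}
\label{sec:decoding}

Theorem \ref{thm:equivocation} takes a simple form for codes that meet every rational code in the smallest possible rank.
Throughout this section, $0<k<n$.

\begin{definition}
An $(n,k)$ code $\cC$ is \textbf{totally irrational} if $\rk(\cC\cap\cW)=\max(0,k+\rk\cW-n)$ for every rational code $\cW\subset\cO^n$.
\end{definition}

\begin{example}\label{ex:irrational}
For $k=1$, the condition means that the entries of $G$ are linearly independent over $\F[z]$.
For $k=n-1$, it means that $\cC$ contains no non-zero rational code, or equivalently no non-zero polynomial vector.
By compactness, this holds if and only if $d_j^c(\cC)\to\infty$.
For instance, the code generated by $(1,\ \sum_{i\geq0}z^{2^i})$ is totally irrational.
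\end{example}

Let $x$ be the noise of the $q$-ary symmetric channel with error probability $p\leq1-1/q$, whose capacity is $1-h_q(p)$.
We denote by $\epsilon_j(\cC)$ the smallest possible error probability when estimating $x_0$ from $x_{[j+1]}+\cC_{j+1}$.
This is the error probability of the best syndrome decoder with delay $j$ for the first message block.
It is also the error probability for any later block if the earlier blocks are known.
It depends only on $G_0,\ldots,G_j$ and does not increase with $j$.

Random convolutional codes are known to have good decoding and covering properties, see \cite{jo99} and \cite{BK}.
The following theorem applies to individual codes.

\begin{theorem}\label{thm:capacity}
Let $\cC$ be a totally irrational $(n,k)$ code.
\begin{enumerate}
\item[(a)] If $k/n\leq1-h_q(p)$, then $\epsilon_j(\cC)\to0$ as $j\to\infty$.
\item[(b)] The covering radius of $\cC_N$ is $\rho nN+o(N)$.
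\end{enumerate}
\end{theorem}
\begin{proof}
For a rational code $\cW$ of rank $m$, the term in Theorem \ref{thm:equivocation} equals $\beta(\cW)-\min(m,n-k)$, and $\beta(\cW)\leq\min(m,\bar H(x))$ by \eqref{eq:monotone}.
Under the assumption of (a), we have $\bar H(x)=nh_q(p)\leq n-k$, and hence $\beta(\cC)=0$.
Since the $x_t$ are independent, Lemma \ref{lemma:beta} gives $H(x_0\mid x_{[j+1]}+\cC_{j+1})\to0$.
This implies (a).

For (b), take $p=\rho$, so that $\bar H(x)-\beta(\cC)=n-k$.
The definition applied to $\cW=\overline{\cC}$ shows that $\cC$ is dense.
Theorem \ref{thm:covering} with $P=I_n$ and any $\gamma>\rho n$ gives the upper bound.
The lower bound is the sphere-covering bound.
\end{proof}

In particular, a code of rate $(n-1)/n$ achieves capacity as soon as its column distances are unbounded, however slowly they grow.
This applies to the optimal profile.

\begin{corollary}\label{cor:ODP_capacity}
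Let $k=n-1$, $k/n\leq1-h_q(p)$ and $\varepsilon>0$.
There is $J$ such that every $(n,k,\delta)$ convolutional code $\cC$ over $\F$ with optimal column distances and $\delta\geq k(J+1)$ satisfies $\epsilon_J(\cC)<\varepsilon$.
\end{corollary}
\begin{proof}
The matrices in $\cK_j$ with $\epsilon_j\geq\varepsilon$ form a decreasing sequence of compact sets.
A matrix in all of them would have unbounded column distances by Corollary \ref{cor:ODP}.
By Example \ref{ex:irrational}, this contradicts Theorem \ref{thm:capacity}(a).
So the set with some index $J$ is empty, and the first claim of Corollary \ref{cor:ODP} finishes the proof.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

We have shown that, over every finite field and at every rate, the best growth rate of the column distances of a time-invariant convolutional code is the Gilbert--Varshamov rate.
We have also shown that codes of rate $(n-1)/n$ with optimal column distances achieve capacity.

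Our proofs use compactness and give no explicit value of $J$ in Corollaries \ref{cor:finite} and \ref{cor:ODP_capacity}.
For the same reason, they do not bound the largest $d_j^c$ when a new code may be chosen for each single $j$.
We also do not know whether the lexicographically optimal profile reaches the upper bound, that is, whether $d_j^*/(nj)\to\rho$.
Finally, periodically time-varying codes reduce to time-invariant ones by merging the time units of one period, but it remains open whether the Gilbert--Varshamov bound is tight for arbitrary time-varying codes or for non-linear tree codes.

\end{document}
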